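\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[paper=a4paper, margin=3.5cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\bd}{bd}

\begin{document}

\title[Subrank of long matrix products]{Bounds on the subrank of iterated matrix multiplication with many factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
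We prove that the product of $k$ matrices of size $n\times n$ has subrank at most $2n+8n^2/k$. For $k\geq n$ we determine the excess of the subrank over $n$ up to a logarithmic factor. In particular, the subrank drops to $n$ at a number of factors between $n^2/4$ and $O(n^2\log n)$. As applications we find the subrank of long products in any finite-dimensional algebra and the bond dimension of symmetric qubit states on long rings.
\end{abstract}

\maketitle

\section{Introduction}

Extracting independent scalar products from a matrix product is a basic operation in algebraic complexity theory. The number of products that can be extracted from a tensor is its \emph{subrank}, introduced by Strassen \cite{Strassen87}. We write $Q_{n,k}$ for the subrank of the multiplication of $k$ matrices of size $n\times n$. In the language of tensor networks, $Q_{n,k}$ is the largest number of levels of a Greenberger--Horne--Zeilinger (GHZ) state that has bond dimension at most $n$ on a ring of $k+1$ sites; see \cite{CLVW}. Diagonal matrices give $Q_{n,k}\geq n$, and the size of the output gives $Q_{n,k}\leq n^2$.

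For a fixed number of factors the truth is near the upper end. For $k=2$, Strassen obtained $\lceil 3n^2/4\rceil$ products by a degeneration \cite{Strassen87}, and Kopparty, Moshkovitz and Zuiddam used geometric rank to show that no degeneration does better \cite{KMZ}. The Ruzsa--Szemer\'edi construction gives $Q_{n,2}=n^{2-o(1)}$, see \cite{AB}. The same estimate holds for every fixed $k$, by the work of Vrana and Christandl \cite{VC} and of Alon, Efremenko and Sudakov \cite{AES}. Chang, Gesmundo and Zuiddam \cite{CGZ} recently studied the border subrank of products of many elements in algebras.

The problem we consider is what happens when $k$ grows. The usual upper bounds do not answer it. The asymptotic subrank equals $n^2$ for all $k$ \cite{VC}, so the asymptotic spectrum gives nothing beyond the trivial bound. The geometric rank is the codimension of the variety $\{X_k\cdots X_1=0\}$, which is at least $n(n+1)/2$ for all $k$ \cite{LR}.

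We show that the subrank decays at least in inverse proportion to the number of factors until it is of order $n$. Over any field,
\[
Q_{n,k}\leq 2n+\frac{8n^2}{k}.
\]
This determines the order of $Q_{n,k}$ for all $k\geq n$. In that range we also find the second term, up to a logarithm:
\[
\left\lfloor\frac{n^2}{8(k+1)}\right\rfloor\;\leq\; Q_{n,k}-n\;\leq\;\frac{n^2}{k}\Big(20+4\log\frac{k}{n}\Big).
\]
Diagonal matrices are not optimal for $k<n^2/4$, and they are optimal for $k\geq 20n^2\log n$. We do not know whether the logarithm is needed, and for $k$ much smaller than $n$ we do not claim that our bound is sharp.

The proof views the subrank as a comparison between the multiplication tensors of two algebras, the matrix algebra and a commutative one. A restriction between these tensors makes one module a subquotient of another. We bound such subquotients by a linear version of unions of antichains in a poset, in the spirit of Greene and Kleitman \cite{GK}.

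Finally, we vary each of the two algebras. If the matrix algebra is replaced by any finite-dimensional algebra over an algebraically closed field, the subrank of a long product equals the largest number of orthogonal idempotents. Taking $\CC[x]/(f)$ as the commutative algebra, we obtain a result on permutation invariant states of qubits. If such a state has maximal Schmidt rank $r$, flattenings bound its bond dimension on a ring from below by $\sqrt r$. We prove that the bond dimension is at least $r/4$ once the ring has $r^2$ sites, and exactly $r$ once it has $20r^3\log r$ sites.

\section{Preliminaries}

We first fix notation and state the inequality on which all our upper bounds rest. We work over a field $\KK$, which is arbitrary unless stated otherwise. Algebras are associative, unital and finite-dimensional. Throughout, $k\geq 2$, logarithms are natural, and $E_{i,j}\in\Mat_n$ denotes a matrix unit.

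\begin{defi}
Let $A$ and $B$ be algebras.
\begin{itemize}
\item The \emph{$k$-fold multiplication tensor} $T_B^k$ is the $k$-linear map $B^k\to B$ sending $(b_1,\dots,b_k)$ to $b_k\cdots b_1$.
\item The tensor $T_A^k$ is a \emph{restriction} of $T_B^k$, written $T_A^k\leq T_B^k$, if there are linear maps $\varphi_1,\dots,\varphi_k\colon A\to B$ and $\pi\colon B\to A$ such that
\begin{equation}\label{eq:restriction}
\pi\big(\varphi_k(a_k)\cdots\varphi_1(a_1)\big)=a_k\cdots a_1\quad\text{for all }a_1,\dots,a_k\in A.
\end{equation}
\item The \emph{subrank} $Q(T_B^k)$ is the largest $r$ with $T_{\KK^r}^k\leq T_B^k$, where $\KK^r$ carries the coordinatewise product. We put $Q_{n,k}=Q(T^k_{\Mat_n})$.
\end{itemize}
\end{defi}

The tensor $T^k_{\KK^r}$ is the \emph{unit tensor} of size $r$ and order $k+1$. The maps $\varphi_t$ may differ from each other and need not respect products. Under the trace pairing, $T^k_{\Mat_n}$ becomes the multilinear form $\tr(X_k\cdots X_1X_0)$.

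\begin{rem}\label{rem:monomial}
The simplest restrictions send basis vectors to matrix units. Let $C$ be a finite set and let $q_0,\dots,q_k$ be maps from $C$ to a set of $n$ indices. For $A=\KK^C$ put
\[
\varphi_t(e_c)=E_{q_t(c),\,q_{t-1}(c)},\qquad \pi(X)=\sum_{c\in C}X_{q_k(c),\,q_0(c)}\,e_c.
\]
The coefficient of $e_{c_0}$ in $\pi(\varphi_k(e_{c_k})\cdots\varphi_1(e_{c_1}))$ is $1$ if
\begin{equation}\label{eq:walk}
q_t(c_t)=q_t(c_{t+1})\quad\text{for }t=0,\dots,k,\quad\text{where }c_{k+1}=c_0,
\end{equation}
and it is $0$ otherwise. So if only constant sequences satisfy \eqref{eq:walk}, then $Q_{n,k}\geq|C|$.
\end{rem}

\begin{ex}\label{ex:twon}
Let $k<n$, $C=\ZZ/n\ZZ\times\{0,1\}$ and $q_t(i,\delta)=i+t\delta\in\ZZ/n\ZZ$. If the sequence $c_t=(i_t,\delta_t)$ satisfies \eqref{eq:walk}, then $\delta_1+\dots+\delta_k\equiv k\delta_0\pmod n$. As $k<n$, all $\delta_t$ are equal, and then so are all $i_t$. Hence $Q_{n,k}\geq 2n$.
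\end{ex}

\begin{defi}
A commutative algebra is \emph{principal} if each of its ideals is generated by one element.
\end{defi}

The examples we need are $\KK^r$ and $\KK[x]/(f)$ with $f\neq0$.

\begin{thm}\label{thm:main}
Let $A$ be a principal algebra of dimension $r$ with $T_A^k\leq T^k_{\Mat_n}$. Then for every real $y$ with $0<y<k/(2n)$ we have
\begin{equation}\label{eq:main}
r\,\Big(1-\frac{2yn}{k}\Big)\big(1-e^{-y}\big)\leq n.
\end{equation}
\end{thm}

The proof is given in Appendix~\ref{sec:appendix}.

\begin{ex}\label{ex:basic}
Take $y=k/(4n)$. From $e^y\geq1+y$ we get $(1-e^{-y})^{-1}\leq 1+1/y$, so \eqref{eq:main} gives
\begin{equation}\label{eq:basic}
r\leq 2n+\frac{8n^2}{k}.
\end{equation}
\end{ex}

\section{Unit tensors from matrix algebras}

In this section we bound $Q_{n,k}$ from both sides. For long products a smaller value of $y$ improves on Example~\ref{ex:basic}.

\begin{prop}\label{prop:upper}
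Let $n\geq2$ and let $A$ be a principal algebra of dimension $r$ with $T_A^k\leq T^k_{\Mat_n}$.
\begin{enumerate}
\item If $k\geq n$, then $r\leq n+\frac{n^2}{k}\big(20+4\log\frac kn\big)$.
\item If $k\geq 20n^2\log n$, then $r\leq n$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\kappa=k/n$. If $1\leq\kappa\leq12$, then \eqref{eq:basic} gives $r-n\leq(\kappa+8)n^2/k\leq20n^2/k$.

Now let $\kappa\geq12$. The function $\theta(\kappa)=(1+2\log\kappa)/\kappa$ is decreasing in this range, and $\theta(12)<1/2$. Theorem~\ref{thm:main} with $y=\log\kappa$ gives
\begin{equation}\label{eq:theta}
r\,(1-\theta(\kappa))\leq r\Big(1-\frac{2\log\kappa}{\kappa}\Big)\Big(1-\frac1\kappa\Big)\leq n.
\end{equation}
Hence $r\leq n+2n\theta(\kappa)=n+(2+4\log\kappa)n^2/k$, which finishes (1).

For (2) we have $\kappa\geq\kappa_0:=20n\log n>12$. Using $\log\log n\leq\log n-1$ we find
\[
1+2\log\kappa_0\leq 5+4\log n\leq12\log n.
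\]
So $\theta(\kappa)\leq\theta(\kappa_0)\leq\frac{3}{5n}<\frac1{n+1}$, and \eqref{eq:theta} yields $r<n+1$.
\end{proof}

In the other direction we use Remark~\ref{rem:monomial}. Each map $q_t$ will glue a few pairs of elements, and the pairs are ordered so that one cannot follow them around a cycle.

\begin{prop}\label{prop:lower}
Let $a=\lceil n/2\rceil$ and let $1\leq s\leq a$ be an integer. If $s(k+1)\leq(a-s+1)^2$, then $Q_{n,k}\geq n+s$.
\end{prop}

\begin{proof}
Let $C$ have $n+s$ elements. Choose distinct $u_1,\dots,u_a,v_1,\dots,v_a\in C$, and write $(i,j)$ for the edge joining $u_i$ to $v_j$. The edges with a fixed value of $i+j$ form a matching, and these matchings have sizes $1,2,\dots,a,\dots,2,1$. A matching of size $m$ contains $\lfloor m/s\rfloor\geq(m-s+1)/s$ disjoint matchings of size $s$. Summing over the sizes $m\geq s$, we obtain at least $(a-s+1)^2/s\geq k+1$ edge-disjoint matchings of size $s$. Pick $k+1$ of them and list them as $G_0,\dots,G_k$ in nondecreasing order of $i+j$.

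Let $q_t$ be the quotient map of $C$ that identifies the two ends of each edge of $G_t$. Its image has $n$ elements, which we number arbitrarily. Suppose that a nonconstant sequence satisfies \eqref{eq:walk}. At step $t$ it either stays in place or crosses an edge of $G_t$. It therefore traces a closed walk whose edges are distinct and have nondecreasing values of $i+j$. Consecutive edges of the walk share a vertex, so from one edge to the next one coordinate is unchanged and the other increases.

Assume that the walk starts at $u_i$. Its first two edges are $(i,j)$ and $(i',j)$ with $i'>i$. Every later edge has first coordinate at least $i'$, so the walk never returns to $u_i$. The case of a walk starting at some $v_j$ is symmetric. This contradiction proves the claim.
\end{proof}

\begin{thm}\label{thm:subrank}
Let $n\geq2$. Over any field the following hold.
\begin{enumerate}
\item $n\leq Q_{n,k}\leq 2n+8n^2/k$.
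\item If $k\geq n$, then
\[
\left\lfloor\frac{n^2}{8(k+1)}\right\rfloor\leq Q_{n,k}-n\leq\frac{n^2}{k}\Big(20+4\log\frac{k}{n}\Big).
\]
\item If $k<n^2/4$, then $Q_{n,k}>n$. If $k\geq20n^2\log n$, then $Q_{n,k}=n$.
\end{enumerate}
\end{thm}

\begin{proof}
The upper bounds are \eqref{eq:basic} and Proposition~\ref{prop:upper} for $A=\KK^r$. Diagonal matrices give $Q_{n,k}\geq n$.

For the lower bound in (2), let $s=\lfloor n^2/(8(k+1))\rfloor$, which we may assume is positive. Then $s\leq n/8$, so
\[
(\lceil n/2\rceil-s+1)^2\geq 9n^2/64\geq n^2/8\geq s(k+1),
\]
and Proposition~\ref{prop:lower} applies. If $k<n^2/4$, then $k+1\leq\lceil n/2\rceil^2$, and the same proposition applies with $s=1$.
\end{proof}

\begin{rem}
Our upper bounds use the identity \eqref{eq:restriction} exactly. They make no assertion about the border subrank.
\end{rem}

\section{Unit tensors from arbitrary algebras}

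In this section $\KK$ is algebraically closed and $B$ is any nonzero algebra. By Wedderburn's theorem $B/\rad B\cong\prod_i\Mat_{n_i}$, and we put $\nu(B)=\sum_in_i$. Orthogonal idempotents lift modulo the radical, so $\nu(B)$ is the largest number of nonzero orthogonal idempotents in $B$. We show that for long products the subrank sees nothing else.

\begin{thm}\label{thm:algebras}
Let $\nu=\nu(B)$, suppose that $(\rad B)^\ell=0$, and put $k_0=\lceil20\nu^2\log\nu\rceil+2$. Then $Q(T_B^k)=\nu$ for all $k\geq\ell(\nu+1)k_0$.
\end{thm}

\begin{proof}
A family of $\nu$ nonzero orthogonal idempotents spans a copy of $\KK^\nu$, so $Q(T_B^k)\geq\nu$.

Suppose that \eqref{eq:restriction} holds with $A=\KK^{\nu+1}$. Fix a representation $\rho\colon B\to\Mat_\nu$ with kernel $\rad B$. Split $\{1,\dots,k\}$ into $h=\ell(\nu+1)$ consecutive intervals $I_1,\dots,I_h$, each of length at least $k_0$. For such an interval $I$ we have two linear maps
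\[
\varphi_I\colon A^{\otimes I}\to B,\qquad \mu_I\colon A^{\otimes I}\to A.
\]
The first sends $\bigotimes_t a_t$ to the product of the $\varphi_t(a_t)$ in decreasing order of $t$, and the second sends it to the product of the $a_t$.

Let $\Gamma_I$ be the set of indices $c$ for which the coordinate $\mu_{I,c}$ of $\mu_I$ factors through $\rho\circ\varphi_I$. Keeping only the coordinates in $\Gamma_I$, we see that the unit tensor of size $|\Gamma_I|$ is a restriction of $T^{|I|}_{\Mat_\nu}$. Hence $|\Gamma_I|\leq\nu$, by Theorem~\ref{thm:subrank} if $\nu\geq2$ and trivially if $\nu=1$.

The $h$ sets $\Gamma_{I_j}$ each miss one of the $\nu+1$ indices, so some index $c$ is missed at least $\ell$ times. Whenever $c\notin\Gamma_{I_j}$, choose $\xi_j\in\ker(\rho\circ\varphi_{I_j})$ with $\mu_{I_j,c}(\xi_j)\neq0$. For the other $j$ put $\xi_j=1\otimes\dots\otimes1$. The element
\[
b=\varphi_{I_h}(\xi_h)\cdots\varphi_{I_1}(\xi_1)
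\]
has at least $\ell$ factors in $\rad B$, so $b=0$. However, by \eqref{eq:restriction} the coordinate $c$ of $\pi(b)$ is $\prod_j\mu_{I_j,c}(\xi_j)\neq0$, a contradiction.
\end{proof}

\begin{ex}
For a local algebra the subrank of a long product is $1$. For the complex group algebra of a finite group it is the sum of the degrees of the irreducible characters. In the second case one may take $\ell=1$.
\end{ex}

\section{Tensors from binary forms}

We now apply Theorem~\ref{thm:main} to algebras that need not be reduced. Let $\KK=\CC$ and $N\geq3$. The \emph{bond dimension} $\bd(\psi)$ of an $N$-linear form $\psi$ on a ring is the least $D$ for which there are linear maps $\Phi_1,\dots,\Phi_N$ with values in $\Mat_D$ such that
\[
\psi(z_1,\dots,z_N)=\tr\big(\Phi_N(z_N)\cdots\Phi_1(z_1)\big).
\]
The maps may depend on the site.

A nonzero symmetric $N$-linear form on $\CC^2$, that is, a permutation invariant state of $N$ qubits, is the same as a nonzero linear functional $\psi$ on binary forms of degree $N$. Let $r(\psi)$ be the least degree of a nonzero form $g$ such that $\psi$ vanishes on all multiples of $g$ of degree $N$. By Sylvester's theory of binary forms, $r(\psi)$ is the largest rank of a catalecticant matrix of $\psi$ \cite[\S1.3]{IK}, or equivalently its maximal Schmidt rank. Cutting the ring in two places gives $\bd(\psi)\geq\sqrt{r(\psi)}$.

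\begin{lemma}\label{lem:binary}
Let $r=r(\psi)\geq2$ and $D=\bd(\psi)$. Then $D\leq r$. If $(k+1)(r-1)\leq N$, then $T_A^k\leq T^k_{\Mat_D}$ for an algebra $A=\CC[x]/(f)$ of dimension $r$.
\end{lemma}

\begin{proof}
Choose coordinates in which the form $g$ dehomogenizes to a polynomial $f$ of degree $r$. We regard each $z_i$ as a polynomial in $x$ of degree at most $1$. Then $\psi(z_1,\dots,z_N)=\lambda(z_1\cdots z_N)$ for a linear functional $\lambda$ on $A=\CC[x]/(f)$. Take $\Phi_i(z)$ to be multiplication by $z$ on $A$, and for $i=N$ follow it by the map $a\mapsto\lambda(a)\cdot1$. This gives $D\leq r$.

If $\lambda$ vanished on a nonzero ideal of $A$, then $\psi$ would vanish on the multiples of a proper divisor of $g$, contrary to the choice of $r$. So the pairing $(a,b)\mapsto\lambda(ab)$ is nondegenerate.

Cut the ring into $k+1$ arcs with at least $r-1$ sites each. For each arc, the multiplication map from the tensor product of its sites to $A$ is surjective. Composing linear sections of these maps with a representation of $\psi$ of bond dimension $D$, we get linear maps $\varphi_t\colon A\to\Mat_D$ with
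\[
\lambda(a_k\cdots a_1a_0)=\tr\big(\varphi_k(a_k)\cdots\varphi_1(a_1)\varphi_0(a_0)\big).
\]
Now \eqref{eq:restriction} holds for the map $\pi$ defined by $\lambda(\pi(X)a_0)=\tr(X\varphi_0(a_0))$.
\end{proof}

\begin{thm}\label{thm:binary}
Let $\psi$ be a symmetric $N$-linear form on $\CC^2$ with $r=r(\psi)\geq2$. If $N\geq r^2$, then $r/4\leq\bd(\psi)\leq r$. If $N\geq20r^3\log r$, then $\bd(\psi)=r$.
\end{thm}

\begin{proof}
Put $D=\bd(\psi)$. If $N\geq r^2$, Lemma~\ref{lem:binary} applies with $k=r$. Then \eqref{eq:basic} reads $r\leq2D+8D^2/r$, that is, $(4D-r)(2D+r)\geq0$.

If $N\geq20r^3\log r$, the lemma applies with $k=\lceil20(r-1)^2\log r\rceil$. Suppose that $D\leq r-1$. Since $D^2\geq r\geq2$, we have $D\geq2$, and also $k\geq20D^2\log D$. Proposition~\ref{prop:upper} gives $r\leq D$, a contradiction.
\end{proof}

\begin{ex}
The Dicke state with $w\leq N/2$ excitations takes the coefficient of $x^w$ in $z_1\cdots z_N$. Here $A=\CC[x]/(x^{w+1})$, and with open boundary conditions the minimal bond dimension is $w+1$ \cite{RN}. By Theorem~\ref{thm:binary}, closing the chain into a ring saves at most a factor of $4$ when $N\geq(w+1)^2$. It saves nothing when $N\geq20(w+1)^3\log(w+1)$.
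\end{ex}

\appendix
\section{Proof of Theorem~\ref{thm:main}}\label{sec:appendix}

The invariant $f_j$ defined below is an analogue, for modules, of the largest size of a union of $j$ antichains in a poset, studied by Greene and Kleitman \cite{GK}. We use none of their results. We also point out a parallel in graph theory: the term $v^2/d^3$ in the bound of Kogan and Parter \cite{KP} on the number of shortcuts that reduce a digraph on $v$ vertices to diameter $d$ equals $n^2/k$ for $v=nk$ and $d=k$.

We fix $k$ and a principal algebra $A$ of dimension $r$.

\begin{defi}
A \emph{module} is a finite-dimensional graded vector space $M=M_1\oplus\dots\oplus M_k$ together with operators $[a]$, depending linearly on $a\in A$, that map $M_t$ to $M_{t+1}$. Here $M_0=M_{k+1}=0$.
\begin{itemize}
\item A \emph{submodule} is a graded subspace stable under all $[a]$. A \emph{subquotient} is a quotient of a submodule.
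\item A module is \emph{multiplicative} if the operators $\delta_{a,b}=[a][b]-[1][ab]$ vanish on it for all $a,b\in A$.
\end{itemize}
\end{defi}

Note that $[1]$ is nilpotent, and that we impose no relations on a general module. Let $P$ be the multiplicative module with $P_t=A$ for $1\leq t\leq k$, in which $[a]\colon P_t\to P_{t+1}$ is multiplication by $a$ for $t<k$. It has dimension $kr$.

\begin{defi}
A \emph{$j$-layering} of a module $M$ is a chain of submodules
\[
M\supseteq U_1\supseteq U_1'\supseteq U_2\supseteq U_2'\supseteq\dots\supseteq U_j\supseteq U_j'
\]
whose \emph{layers} $U_i/U_i'$ are multiplicative. Its \emph{size} is $\sum_i\dim U_i/U_i'$. We write $f_j(M)$ for the largest size of a $j$-layering. In particular $f_0(M)=0$ and $f_j(M)\leq\dim M$.
\end{defi}

\begin{lemma}\label{lem:additive}
We have $f_j(M\oplus M')=f_j(M)+f_j(M')$.
\end{lemma}

\begin{proof}
The direct sum of $j$-layerings of $M$ and $M'$ is a $j$-layering of $M\oplus M'$. Conversely, a $j$-layering of $M\oplus M'$ gives one of $M$ by intersection and one of $M'$ by projection. The dimension of a subspace is the sum of the dimensions of its intersection with $M$ and its projection to $M'$, so the two sizes add up to the original size.
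\end{proof}

The next lemma is the main step. It says that one extra layer is enough to absorb any multiplicative subquotient, however that subquotient is spread between the existing layers.

\begin{lemma}\label{lem:insertion}
Let $(U_i,U_i')_{i=1}^j$ be a $j$-layering of $M$ of size $\sigma$, and let $L'\subseteq L\subseteq M$ be submodules such that $L/L'$ is multiplicative. Put
\[
Y_i=\big((L\cap U_i)+L'\big)\big/\big((L\cap U_i')+L'\big).
\]
Then $Y_i$ is isomorphic both to a subquotient of $L/L'$ and to a subquotient of $U_i/U_i'$, and
\[
f_{j+1}(M)\geq\sigma+\dim L/L'-\sum_{i=1}^j\dim Y_i.
\]
\end{lemma}

\begin{proof}
By definition $Y_i$ is a subquotient of $L/L'$. It is also a quotient of $(L\cap U_i)/(L\cap U_i')$, which embeds in $U_i/U_i'$.

Put $U_0=U_0'=M$ and $U_{j+1}=U_{j+1}'=0$. For $1\leq i\leq j+1$ define
\[
V_i=U_i+(L\cap U_{i-1}')+(L'\cap U_{i-1}),\qquad V_i'=U_i'+(L'\cap U_{i-1}').
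\]
Clearly $V_i'\subseteq V_i$. For $i\leq j$ we also have $V_{i+1}\subseteq V_i'$, because $U_{i+1}$ and $L\cap U_i'$ lie in $U_i'$, while $L'\cap U_i\subseteq L'\cap U_{i-1}'$. Each operator $\delta_{a,b}$ preserves all submodules, maps $U_i$ into $U_i'$ for every $i$, and maps $L$ into $L'$. So it maps the last two summands of $V_i$ into $L'\cap U_{i-1}'$, and hence $V_i$ into $V_i'$. Thus $(V_i,V_i')_{i=1}^{j+1}$ is a $(j+1)$-layering.

To compute its size, choose a basis of $M$ such that each of the spaces $U_i$, $U_i'$, $L$, $L'$ is spanned by basis vectors. This is possible because any two chains of subspaces have a common adapted basis. Sums and intersections of these spaces are then spanned by basis vectors too. The basis vectors lying in $V_i$ but not in $V_i'$ are exactly
\begin{itemize}
\item those in $U_i\setminus U_i'$ that are not in $L'$,
\item those in $U_{i-1}'\setminus U_i$ that are in $L\setminus L'$,
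\item those in $U_{i-1}\setminus U_{i-1}'$ that are in $L'$.
\end{itemize}
As $i$ runs from $1$ to $j+1$, the first and third kinds together count every basis vector of the old layers once, so they contribute $\sigma$. The second kind counts the basis vectors in $L\setminus L'$ that belong to no old layer. The old layer $U_i\setminus U_i'$ contains exactly $\dim Y_i$ basis vectors from $L\setminus L'$, so the second kind contributes $\dim L/L'-\sum_i\dim Y_i$.
\end{proof}

It remains to bound the overlaps $Y_i$. It is essential that the following estimate does not depend on $n$. This is the only place where we use that $A$ is principal.

\begin{lemma}\label{lem:overlap}
Let $Z$ be a multiplicative module. Suppose that $Y$ is isomorphic both to a subquotient of $Z^{\oplus n}$ and to a subquotient of $P$. Then $\dim Y\leq\dim Z+2r$.
\end{lemma}

\begin{proof}
For a multiplicative module $W$ put
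\[
W^+=\sum_{a\in A}[a]W,\qquad\soc W=\bigcap_{a\in A}\ker[a],\qquad H(W)=W^+/(W^+\cap\soc W).
\]
We let $b\in A$ act on $H(W)$ by sending the class of $w=\sum_i[a_i]w_i$ to the class of $\sum_i[ba_i]w_i$. For every $c\in A$ we have
\[
[c]\sum_i[ba_i]w_i=\sum_i[1][cba_i]w_i=[cb]w,
\]
which is zero if $w\in\soc W$. So the action is well defined, and it makes each graded piece $H(W)_t$ an $A$-module in the ordinary sense.

An element $b$ annihilates $H(W)_t$ if and only if $[c][ba]W_{t-1}=0$ for all $a,c\in A$. This condition passes from $Z$ to $Z^{\oplus n}$ and to its subquotients. Hence
\begin{equation}\label{eq:ann}
\ann H(Z)_t\subseteq\ann H(Y)_t.
\end{equation}

Write $Y=X/X'$ with submodules $X'\subseteq X\subseteq P$. We have $H(Y)_1=0$. For $2\leq t\leq k$, the space $X_t^+=A\cdot X_{t-1}$ is an ideal of $A$, and the natural surjection $X_t^+\to H(Y)_t$ is $A$-linear. Since $A$ is principal, $H(Y)_t$ is cyclic.

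Next, $A$ is a product of local algebras, in each of which the ideals are totally ordered. Therefore every finite-dimensional $A$-module has an element whose annihilator is that of the whole module. Together with \eqref{eq:ann} this gives
\[
\dim H(Y)_t=\dim A/\ann H(Y)_t\leq\dim A/\ann H(Z)_t\leq\dim H(Z)_t.
\]
Summing over $t$, we get $\dim H(Y)\leq\dim Z$.

Finally, the nilpotent operator $[1]$ has $r$ Jordan blocks on $P$. The number of blocks is the dimension of the kernel and also of the cokernel, so it does not increase on passing to a submodule or to a quotient. Hence $\dim\soc Y\leq r$ and $\dim Y/Y^+\leq r$, and so $\dim Y\leq\dim H(Y)+2r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\varphi_1,\dots,\varphi_k\colon A\to\Mat_n$ and $\pi\colon\Mat_n\to A$ satisfy \eqref{eq:restriction}. Define a module $M$ by $M_t=\KK^n$ for $1\leq t\leq k$, with $[a]\colon M_t\to M_{t+1}$ given by the matrix $\varphi_{t+1}(a)$ for $t<k$. We identify each graded piece of $M^{\oplus n}$ with $\Mat_n$, so that the operators act by left multiplication.

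Let $L_t\subseteq\Mat_n$ be the span of all products $\varphi_t(a_t)\cdots\varphi_1(a_1)$. Then $L=\bigoplus_tL_t$ is a submodule of $M^{\oplus n}$. By \eqref{eq:restriction}, the linear map
\[
L_t\to A,\qquad X\mapsto\pi\big(\varphi_k(1)\cdots\varphi_{t+1}(1)X\big)
\]
sends $\varphi_t(a_t)\cdots\varphi_1(a_1)$ to $a_t\cdots a_1$. These maps therefore form a surjection $L\to P$ commuting with all operators $[a]$. Let $L'$ be its kernel, so that $L/L'\cong P$.

Write $f_j=f_j(M)$. Choose a $j$-layering of $M$ of size $f_j$, with layers $Z_1,\dots,Z_j$. The direct sum of $n$ copies of it is a $j$-layering of $M^{\oplus n}$ of size $nf_j$, with layers $Z_i^{\oplus n}$. We apply Lemma~\ref{lem:insertion} to this layering and to $L'\subseteq L$, and bound each $Y_i$ by Lemma~\ref{lem:overlap}. With Lemma~\ref{lem:additive} we obtain
\[
nf_{j+1}=f_{j+1}(M^{\oplus n})\geq nf_j+kr-\sum_{i=1}^j(\dim Z_i+2r),
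\]
that is,
\begin{equation}\label{eq:recursion}
f_{j+1}\geq\Big(1-\frac1n\Big)f_j+\frac{(k-2j)\,r}{n}\qquad\text{for all }j\geq0.
\end{equation}

Let $J=\lceil yn\rceil$. For $j<J$ we have $k-2j\geq k-2yn>0$. Since $f_0=0$, induction on $j$ using \eqref{eq:recursion} gives
\[
f_j\geq r(k-2yn)\Big(1-\Big(1-\frac1n\Big)^j\Big)\qquad\text{for }0\leq j\leq J.
\]
As $(1-1/n)^J\leq e^{-y}$, we conclude that
\[
r(k-2yn)(1-e^{-y})\leq f_J\leq\dim M=kn.
\]
Dividing by $k$ gives \eqref{eq:main}.
\end{proof}

\end{document}
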